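\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{Temperature dependence of the orientational effect of deformed
aerogel and the orbital flop in superfluid~$^3$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
The energy that orients the order parameter of superfluid $^3$He in
deformed aerogel is found below the transition temperature $T_c$, to
second order in the density fluctuations and for an arbitrary structure
factor. The A-like and B-like phases are oriented by different
temperature-dependent tensors. In the B-like phase long and short density
waves favor opposite orientations. If the anisotropy of the structure
factor changes sign once, as in strained silica aerogel, the A-like phase
has at most one orbital flop in the Ginzburg--Landau region. A necessary
and sufficient condition for this flop is given. The B-like phase must
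then flop at a higher temperature: in weak coupling
$T_c-T_B<\frac57(T_c-T_A)$, and the constant is the best possible. For the
A-like phase the energy is also found at all temperatures. Long density
waves are shown to reverse their effect at low temperature for every
scattering phase shift.
\end{abstract}

Deformed aerogel selects a direction for the orbital part of the order
parameter of $^3$He. In the Homogeneous Scattering Model (HSM) \cite{TYFS}
this is described by a traceless tensor $\tau^a_{jl}$ in the quadratic term
of the free energy \cite{AI}. Surovtsev \cite{S}, using Fomin's treatment
of correlated impurities \cite{F1}, expressed this tensor through the
structure factor of aerogel. He obtained it from the linearized
Ginzburg--Landau (GL) equation and applied the same constant tensor to both
superfluid phases. Experiments have since shown that the orbital axis turns
by $90^\circ$ at a field-independent temperature $T_x<T_c$ \cite{Z,N}.
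Nguyen et al.\ \cite{N} found that the anisotropy of the structure factor
is opposite at small and large wave vectors. They proposed, on qualitative
grounds, that the flop occurs when the coherence length passes between the
two scales. Scott et al.\ \cite{Sc} described the flop by two quadratic GL
coefficients whose crossing point is taken from experiment. Their model
gives the same $T_x$ in both phases. They also note that the available
models of pair breaking give the wrong sign for the pressure dependence of
$T_x$.

Here the orientational energy is calculated in the superfluid phases
themselves, so that its temperature dependence follows from the structure
factor. We use the perturbation theory of Larkin and Ovchinnikov \cite{LO},
which was applied to isotropic aerogel in Refs.~\cite{FS,F2}. The main
results are the tensor (\ref{main}) with the kernels (\ref{phiB}) and
(\ref{phiA}), the flop criterion (\ref{crit}), the inequality
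(\ref{order}), and the low-temperature reversal that follows from
(\ref{J}).

We model aerogel by small isotropic scatterers of mean density $n$. The
local scattering rate $\Gamma+\delta\Gamma(\mathbf r)$ is proportional to
their density. Here $\Gamma=v/2l_{tr}$, $v$ is the Fermi velocity, $l_{tr}$
is the mean free path, and $\hbar=k_B=1$. An overline denotes the average
over aerogel:
\begin{equation}
\overline{\delta\Gamma(\mathbf r)\delta\Gamma(0)}
=\int W(\mathbf q)e^{i\mathbf q\mathbf r}\frac{d^3q}{(2\pi)^3},
\qquad W(\mathbf q)=\frac{\Gamma^2}{n}S(\mathbf q),
\end{equation}
where $S$ is the structure factor. Angular brackets denote the average over
the direction $\mathbf p$ of the Fermi momentum, and $\sum_\omega$ runs
over positive Matsubara frequencies. Several signs below are fixed by an
identity for the Legendre polynomial $P_2$, obtained by integration by
parts:
\begin{equation}
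\label{P2}
\int_0^1P_2(c)F(c^2)\,dc=\int_0^1c^2(1-c^2)F'(c^2)\,dc .
\end{equation}

We begin with the part of the free energy that is quadratic in the order
parameter $\Delta_\mu=A_{\mu j}p_j$. It is needed at all wavelengths,
because the correlation radius of aerogel is comparable to
$\xi_0=v/2\pi T_c$. (For the isotropic shift of $T_c$ see
Refs.~\cite{F2,HT}.) In the quasiclassical theory this part equals
$N(0)\langle|\Delta|^2/\lambda_0-2\pi T\sum_\omega\Delta^*f\rangle$, where
$\lambda_0$ is the pairing constant and
\begin{equation}
\label{lin}
\left(\omega+\tfrac12v\,\mathbf p\cdot\nabla\right)f
+(\Gamma+\delta\Gamma)(f-\langle f\rangle)=\Delta .
\end{equation}
For uniform $A$ and $\delta\Gamma=0$ it reduces to
$N_F\tau A_{\mu j}A^*_{\mu j}$, with $N_F=N(0)/3$. The coefficient $\tau$
vanishes linearly at the HSM transition temperature, which we call $T_c$.

Let $\mathcal L$ be the operator in (\ref{lin}) at $\delta\Gamma=0$. The
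matrix $3\langle p_j\mathcal L^{-1}p_l\rangle$ has the eigenvalues
$\gamma_T$ across $\mathbf q$ and $\gamma_L$ along $\mathbf q$. Solving
(\ref{lin}) for $\langle f\rangle$ gives
\begin{equation}
\gamma_T=\frac{3}{2\tilde\omega}\int_0^1\frac{(1-c^2)\,dc}{1+z^2c^2},
\qquad
\gamma_L=\frac{\omega}{\tilde\omega-\Gamma z^{-1}\arctan z}\,
\frac{3}{\tilde\omega}\int_0^1\frac{c^2\,dc}{1+z^2c^2},
\end{equation}
where $\tilde\omega=\omega+\Gamma$ and $z=vq/2\tilde\omega$. We expand the
solution of (\ref{lin}) to second order in $\delta\Gamma$ and use
$\mathcal L^{-1}p_j=p_j/\tilde\omega$ at $q=0$. At $\tau=0$ each wave
vector and each polarization $i=T,L$ then contributes, in units of $N_F$,
\[
L_i|\delta A_i|^2+2V_i\,\mathrm{Re}(\delta\Gamma A_i\delta A_i^*)
-U_i|\delta\Gamma A_i|^2,
\]
\[
L_i=2\pi T\sum_\omega\left(\frac1{\tilde\omega}-\gamma_i\right),\quad
V_i=2\pi T\sum_\omega\frac{\gamma_i}{\tilde\omega},\quad
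U_i=2\pi T\sum_\omega\frac{\gamma_i}{\tilde\omega^2}.
\]
The minimum over $\delta A_i$ is $-(U_i+V_i^2/L_i)|\delta\Gamma A_i|^2$.
The anisotropy at $T_c$ is therefore governed by
\begin{equation}
\label{k}
k(q)=U_T-U_L+\frac{V_T^2}{L_T}-\frac{V_L^2}{L_L}>0 .
\end{equation}
The sign holds for all $q$ and $\Gamma$, since (\ref{P2}) gives
$0<\gamma_L<\gamma_T<1/\tilde\omega$. For $q\xi_0\ll1$ we have $V_i\to V$,
$L_T=Kq^2$, $L_L=\kappa Kq^2$, and
\begin{equation}
\label{kGL}
k=\frac{(\kappa-1)V^2}{\kappa Kq^2},\qquad
K=2\pi T\sum_\omega\frac{v^2}{20\tilde\omega^3},\qquad
\kappa=3+\frac{5\Gamma\sum_\omega\omega^{-1}\tilde\omega^{-3}}
{3\sum_\omega\tilde\omega^{-3}} .
\end{equation}
For small $\Gamma$ this gives $\kappa=3$, $K=7\zeta(3)\xi_0^2/20$ and
$V\Gamma=\pi^2\xi_0/4l_{tr}$. That is the limit treated in Ref.~\cite{S}.

Below $T_c$ the quartic terms modify the response. Put
\[
\xi^2=K/|\tau|,\qquad X=q^2\xi^2 .
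\]
For $X\gg1$ the quartic terms can be neglected in the response, and
(\ref{k}) remains valid. For $q\xi_0\ll1$ one can use the GL energy density
\begin{equation}
\label{GL}
\frac{F}{N_F}=(\tau+\eta)A_{\mu j}A^*_{\mu j}
+K\left[|\partial_lA_{\mu j}|^2+(\kappa-1)|\partial_jA_{\mu j}|^2\right]
+\sum_{s=1}^5\beta_sI_s ,
\end{equation}
where $\eta=V\delta\Gamma$ and $I_s$ are the standard invariants \cite{VW}.
The two ranges of $q$ overlap when $|\tau|\ll1$. We shall find that in the
second range the quartic terms multiply $k$ by a function $\varphi(X)$ with
$\varphi(\infty)=1$. Hence, to leading order in $|\tau|$ and for all
wavelengths, the tensor that orients the phase A or B is
\begin{equation}
\label{main}
\tau^{A,B}_{jl}(T)=\int W(\mathbf q)\,k(q)\,\varphi_{A,B}(q^2\xi^2)
\left(\hat q_j\hat q_l-\tfrac13\delta_{jl}\right)\frac{d^3q}{(2\pi)^3}.
\end{equation}
The coefficients $\beta_s$ enter only through
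\[
\rho=\frac{\beta_{345}}{3\beta_{12}+\beta_{345}},\qquad
\nu=\frac{\beta_{13}}{\beta_{245}},
\]
where $\beta_{12}=\beta_1+\beta_2$, and so on. In weak coupling $\rho=2/5$
and $\nu=1/2$.

We derive $\varphi_B$ first. The B-like phase is oriented through the
Zeeman energy $N_Fg_zH_\mu H_\nu M_{\mu\nu}$, where $g_z>0$ and
$M=AA^\dagger$. To order $H^2$ it suffices to know $\overline M$ in zero
field. After a constant phase and a constant spin rotation $R_{\mu j}$ are
removed, $A$ is real and obeys
\begin{equation}
\label{eqB}
(\tau+\eta+2\beta_{12}\mathrm{tr}M)A+2\beta_{345}MA+\mathcal DA=0,
\end{equation}
with $(\mathcal DA)_{\mu j}=-K[\nabla^2A_{\mu j}
+(\kappa-1)\partial_j\partial_lA_{\mu l}]$. A uniform anisotropy $\tau^a$
would give $\{M\}=-\tau^a/2\beta_{345}$, where braces denote the traceless
part. We therefore define $\tau^B=-2\beta_{345}\{\overline M\}$, so that
\begin{equation}
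\label{FB}
\Delta F^B=-N_F\frac{g_zH^2}{2\beta_{345}}\,\tau^B_{jl}l_jl_l,\qquad
l_j=R_{\mu j}H_\mu/H .
\end{equation}
Multiplying (\ref{eqB}) by $A^{-1}$ on the right gives the exact relation
\begin{equation}
\label{exact}
\tau^B=\left\{\overline{(\mathcal DA)A^{-1}}\right\}.
\end{equation}
Write $A=\Delta_B(1+a)$, where
$2\Delta_B^2(3\beta_{12}+\beta_{345})=|\tau|$. The average of the
derivative $\mathcal Da$ vanishes, so to second order
$\tau^B=-\{\overline{(\mathcal Da)a}\}$. Only the linear response is
required. It has the form
$a_{jl}=a_T(\delta_{jl}-\hat q_j\hat q_l)+a_L\hat q_j\hat q_l$, and
(\ref{eqB}) becomes
\[
(X+2\rho)a_T=(\kappa X+2\rho)a_L
=-\frac{\eta}{|\tau|}-\frac23(1-\rho)(2a_T+a_L).
\]
The solution is
\[
a_T=-\frac{\eta}{|\tau|}\,\frac{\kappa X+2\rho}{\kappa(X+r_1)(X+r_2)},
\qquad
a_L=-\frac{\eta}{|\tau|}\,\frac{X+2\rho}{\kappa(X+r_1)(X+r_2)},
\]
\[
r_1+r_2=\frac{2}{3\kappa}\left[2\kappa+1+(\kappa+2)\rho\right],\qquad
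r_1r_2=\frac{4\rho}{\kappa}.
\]
The coefficient of $\hat q_j\hat q_l$ in $-(\mathcal Da)a^*$ is
$Kq^2(|a_T|^2-\kappa|a_L|^2)$. Dividing it by $k|\delta\Gamma|^2$, with $k$
from (\ref{kGL}), we obtain
\begin{equation}
\label{phiB}
\varphi_B(X)=\frac{X^2\,(X^2-4\rho^2/\kappa)}{(X+r_1)^2(X+r_2)^2}.
\end{equation}
\emph{The kernel of the B-like phase changes sign. Density waves with
$q^2\xi^2<2\rho/\sqrt\kappa$ favor the orientation opposite to that given
by the transition temperature tensor.} In weak coupling the boundary is
$q\xi\approx0.68$.

The reason is as follows. A slow modulation changes the squares of all
three gap components by the same amount. The component suppressed by the
field is the smallest, so its amplitude varies the most. It therefore
avoids the direction of $\mathbf q$, along which the stiffness is largest.
The effect survives at finite amplitude. If $\eta$ is smooth and
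$\tau+\eta$ stays negative, then to leading order in gradients $A$ is
$|\tau+\eta|^{1/2}$ times a constant multiple of the unit matrix. No
rotation is induced, because $(\mathcal DA)A^{-1}$ is symmetric.
Eq.~(\ref{exact}) then gives
\[
\tau^B_{jl}=-\tfrac14(\kappa-1)K
\left\{\overline{\partial_j\eta\,\partial_l\eta/(\tau+\eta)^2}\right\},
\]
which for small $\eta$ agrees with the limit $\varphi_B\to-\kappa X^2/4$.

In the A-like phase a scalar perturbation leaves the spin vector unchanged,
and $A_{\mu j}=d_\mu\psi_j$. The quartic energy is
$\beta_{245}|\psi|^4+\beta_{13}|\psi_j\psi_j|^2$. Let $\vartheta$ be the
angle between $\mathbf q$ and the mean orbital vector $\mathbf l$. Choose
$\mathbf e=(\mathbf m+i\mathbf n)/\sqrt2$ with $\mathbf m$ in the plane of
$\mathbf q$ and $\mathbf l$, and write
\[
\psi_j=\Delta_A\left[(1+b_1)e_j+b_2e_j^*+b_3l_j\right],\qquad
2\beta_{245}\Delta_A^2=|\tau| .
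\]
The imaginary parts of $b_i(\mathbf r)$ decouple and are not driven by
$\eta$. For the real parts the second-order energy, in units of
$N_F\Delta_A^2|\tau|$, is given by the form
\begin{multline*}
(X+2)b_1^2+(X+2\nu)b_2^2+Xb_3^2\\
+(\kappa-1)X\left[\frac{b_1+b_2}{\sqrt2}\sin\vartheta
+b_3\cos\vartheta\right]^2+\frac{2\eta}{|\tau|}b_1 .
\end{multline*}
Its matrix is diagonal plus a term of rank one. With the notation
\[
\alpha=\frac{X}{X+2},\qquad \chi=\frac{X}{X+2\nu},\qquad
\lambda=\frac{\kappa-1}{2\kappa}(2-\alpha-\chi),
\]
the minimum is
\[
-\frac{\eta^2}{\tau^2}\left[\frac1{X+2}-\frac{\kappa-1}{2\kappa X}\,
\frac{\alpha^2\sin^2\vartheta}{1-\lambda\sin^2\vartheta}\right].
\]
Thus, for a deformation of any size,
\begin{equation}
\label{FA}
\Delta F^A=\frac{N_F\Delta_A^2}{2}\int W(\mathbf q)\,k(q)\,
\frac{\alpha^2\sin^2\vartheta}{1-\lambda\sin^2\vartheta}\,
\frac{d^3q}{(2\pi)^3}.
\end{equation}
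By (\ref{P2}), the quadrupole part of this function of $\mathbf l$ is
$-\frac12N_F\Delta_A^2\tau^A_{jl}l_jl_l$, where $\tau^A$ is given by
(\ref{main}) with
\begin{equation}
\label{phiA}
\varphi_A(X)=\alpha^2I(\lambda),\qquad
I(\lambda)=\frac{15}{2}\int_0^1
\frac{c^2(1-c^2)\,dc}{[1-\lambda(1-c^2)]^2}.
\end{equation}
This kernel is positive. The two phases therefore cannot be described by
one tensor, even a temperature-dependent one.

We now apply these formulas to the flop. To first order in a uniaxial
strain along $z$ one has $W=W_0(q)+W_2(q)P_2(\hat q_z)$. The quadrupole
part is then the whole anisotropy of (\ref{FA}), and
\begin{equation}
\label{zz}
\tau^{A,B}_{zz}=\int_0^\infty w(q)\,\varphi_{A,B}(q^2\xi^2)\,dq,\qquad
w=\frac{q^2k(q)W_2(q)}{15\pi^2}.
\end{equation}
We assume that $w$ is integrable. In either phase aerogel favors
$\mathbf l\parallel z$ if $\tau_{zz}>0$ and $\mathbf l\perp z$ if
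$\tau_{zz}<0$. By a flop we mean a change of sign of (\ref{zz}) at some
$0<\xi<\infty$. Its position does not depend on the field, and it lies in
the GL region if $\xi\gg\xi_0$. From now on we take
\begin{equation}
\label{range}
\kappa=3,\qquad \tfrac15\le\rho<1,\qquad \tfrac12\le\nu\le1 .
\end{equation}
The first condition holds to leading order in $\Gamma$. The other two
include weak coupling and a range of strong-coupling corrections. In this
range $r_1$ and $r_2$ are positive and distinct.

The analysis rests on a standard fact about changes of sign \cite{Ka}.
Suppose that $Y(q)$ is positive for $q<q_0$ and negative for $q>q_0$, and
that $\int Ydq=0$. Then for any strictly increasing function $r$,
\begin{equation}
\label{lemma}
\int Y r\,dq=\int Y\,[r(q)-r(q_0)]\,dq<0 .
\end{equation}

If $W_2$ has one sign, the A-like phase has no flop in the GL region, but
the B-like phase may have one. As an example, take the fractal dimension
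$2$ and $S\propto(q^2+R^{-2})^{-1}$, with a correlation radius $R\gg\xi_0$
that depends weakly on direction. Then $w\propto(q^2+R^{-2})^{-2}$. Put
\[
X=\sqrt{r_1r_2}\,y^2,\qquad
\sigma^2=2+\frac{r_1+r_2}{\sqrt{r_1r_2}},\qquad
t=\frac{\xi}{(r_1r_2)^{1/4}R}.
\]
Then $\varphi_B=y^4(y^4-\rho)/P^2$ with $P=y^4+(\sigma^2-2)y^2+1$. We start
from
\[
\int_0^\infty\frac{y^2\,dy}{P\,(y^2+t^2)}
=\frac{\pi}{2\sigma(1+\sigma t+t^2)},
\]
differentiate with respect to $\sigma^2$ and $t^2$, and reduce higher
powers by $y^2=(y^2+t^2)-t^2$. The result is
\begin{equation}
\label{example}
\frac{\tau^B_{zz}(T)}{\tau^B_{zz}(T_c)}=
\frac{t^3\left[\sigma^3t^3+(3\sigma^2+1-\rho)t^2+3\sigma(1-\rho)t
+1-\rho(1+\sigma^2)\right]}{\sigma^3(1+\sigma t+t^2)^3}.
\end{equation}
Since $\sigma^2>4$, the cubic has a negative constant term, while its other
coefficients are positive. There is thus exactly one flop. In weak coupling
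it occurs at $\xi\approx0.16R$, that is, at $|\tau|\approx17(\xi_0/R)^2$.
In this example the reversed anisotropy is weak, below $10^{-3}$ of its
value at $T_c$. The decrease before the flop matters more in practice: at
$\xi=R$ the ratio (\ref{example}) is already $0.05$.

Now let $W_2$ change sign once. We take it positive at small $q$ and
negative at large $q$, as found for stretched aerogel \cite{N}. For
compressed aerogel all signs are reversed. We need three properties of
$\varphi_A$. With a dot denoting $d/d\ln X$, they are
\begin{equation}
\label{bounds}
\frac{2}{1+2X}\le\frac{\dot\varphi_A}{\varphi_A},\qquad
\frac{\dot\varphi_A}{\varphi_A}
<\min\left(2,\frac{20/7}{X+6/5}\right),\qquad
\frac{d^2\ln\varphi_A}{d(\ln X)^2}<0 .
\end{equation}

To prove them, put $Z=1/(1-\lambda)=3/(1+\alpha+\chi)$. The quantity
$(1-c^2)/[1-\lambda(1-c^2)]$ lies between $0$ and $Z$. Let $m_1,m_2$ be its
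first two moments, with the normalized integrand of $I$ as the weight. Then
$(\ln I)'=2m_1$ and $(\ln I)''=6m_2-4m_1^2$. Since
$m_1^2\le m_2\le Zm_1$, $I(0)=1$ and $I'(0)=8/7$,
\begin{equation}
\label{Ibounds}
0<(\ln I)''\le\tfrac94Z^2,\qquad \tfrac87\le(\ln I)'\le2Z .
\end{equation}
Next, $\dot\alpha=\alpha(1-\alpha)$, $\dot\chi=\chi(1-\chi)$ and
$\dot\lambda=-(\dot\alpha+\dot\chi)/3$. The range of $\nu$ gives
$\alpha\le\chi\le2\alpha/(1+\alpha)$ and $\dot\chi\ge X/(X+2)^2$. Therefore
\begin{equation}
\label{lbounds}
|\dot\lambda|\ge\frac{X}{(X+2)^2},\qquad
Z|\dot\lambda|\le\frac{(1-\alpha)(\alpha+\chi)}{1+\alpha+\chi}
\le\frac{3\dot\alpha}{1+3\alpha}.
\end{equation}
Inserting (\ref{Ibounds}) and (\ref{lbounds}) in
$\dot\varphi_A/\varphi_A=2(1-\alpha)-(\ln I)'|\dot\lambda|$, we get
\[
\frac{2}{1+2X}\le\frac{\dot\varphi_A}{\varphi_A}
\le\frac{20}{7}\,\frac{X+14/5}{(X+2)^2}.
\]
This gives the first two properties. For the third,
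\[
\frac{d^2\ln\varphi_A}{d(\ln X)^2}\le-2\dot\alpha
+\frac94\left(\frac{\dot\alpha+\dot\chi}{1+\alpha+\chi}\right)^2
+\frac{2\max[0,\ \dot\alpha(2\alpha-1)+\dot\chi(2\chi-1)]}{1+\alpha+\chi}.
\]
If $\alpha\ge1/2$, then $\dot\chi\le\dot\alpha\le1/4$, and the last two
terms are at most $9\dot\alpha/16$ and $4\dot\alpha/3$. If $\alpha<1/2$,
the middle term is at most $81\dot\alpha/64$, by (\ref{lbounds}) and
$\alpha(1-\alpha)\le(1+3\alpha)^2/16$. In this case $\chi<2/3$, and the
last term vanishes unless $\chi>1/2$, which requires $\alpha>1/3$. It is
then below $1/11<\dot\alpha/2$. In both cases the sum is negative, and
(\ref{bounds}) is proved.

Suppose that $\tau^A_{zz}=0$ at $T=T_A$, where $\xi=\xi_A$. We apply
(\ref{lemma}) to $Y=w\,\varphi_A(q^2\xi_A^2)$. By the third property,
$\varphi_A(q^2\xi^2)/\varphi_A(q^2\xi_A^2)$ increases with $q$ if
$\xi<\xi_A$ and decreases if $\xi>\xi_A$. Hence $\tau^A_{zz}$ is negative
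everywhere below $T_A$ and positive everywhere above it. By the first two
properties, $-1/\varphi_A$ and $q^4/\varphi_A$ increase with $q$. Taking
each of them as $r$, we obtain
\begin{equation}
\label{crit}
\int_0^\infty w\,dq>0,\qquad \int_0^\infty q^4w\,dq<0,
\end{equation}
where the second integral may be $-\infty$. Conversely, (\ref{crit}) forces
a change of sign. Indeed, $\varphi_A$ increases to $1$ as $\xi\to\infty$,
and $\varphi_A/X^2$ increases to a positive constant as $\xi\to0$. By
monotone convergence on each side of $q_0$, the two integrals give the
signs of $\tau^A_{zz}$ in these limits. \emph{The A-like phase therefore
flops if and only if (\ref{crit}) holds. The flop is unique, and on cooling
it leads from $\mathbf l\parallel z$ to $\mathbf l\perp z$.}

To compare the two phases, put
\[
C=\tfrac7{10}(r_1+r_2)=\tfrac7{45}(7+5\rho),\qquad s_i=r_i/C,
\]
so that $s_1+s_2=10/7$. We show that $\varphi_B(CX)/\varphi_A(X)$ increases
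strictly with $X$. Where $\varphi_B<0$, Eq.~(\ref{phiB}) and convexity give
\[
\frac{d\ln|\varphi_B(CX)|}{d\ln X}<2-\sum_i\frac{2X}{X+s_i}
\le2-\frac{4X}{X+5/7}<\frac{2}{1+2X}.
\]
By (\ref{bounds}) the modulus of the negative ratio decreases there. Where
$\varphi_B>0$, Jensen's inequality gives
\[
\frac{d\ln\varphi_B(CX)}{d\ln X}>\sum_i\frac{2s_i}{X+s_i}
\ge\frac{20/7}{X+s_*},
\]
\[
s_*=\frac{s_1^2+s_2^2}{s_1+s_2}
=\frac{10}{7}\left[1-\frac{54\rho}{(7+5\rho)^2}\right]
\le\frac{19}{16}<\frac65 .
\]
By (\ref{bounds}) the ratio increases there too. Taking it as $r$ in
(\ref{lemma}), we find $\tau^B_{zz}<0$ at $\xi^2=C\xi_A^2$. At $T_c$,
however, $\tau^B_{zz}=\int w\,dq>0$. \emph{Hence, whenever the A-like phase
flops at $T_A$, the B-like phase in the same aerogel flops at a higher
temperature $T_B$, with}
\begin{equation}
\label{order}
\frac{T_c-T_B}{T_c-T_A}<\frac{45}{7(7+5\rho)} .
\end{equation}
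The right side equals $5/7$ in weak coupling and never exceeds $45/56$.

For $\nu=1/2$ this constant cannot be lowered. At large $X$ one has
$\varphi_A\simeq1-20/(7X)$ and $\varphi_B\simeq1-20C/(7X)$. Let $w$ be
concentrated in two narrow bands at $q_1<q_2$, with weights proportional to
$1+\epsilon$ and $-1$. As $\epsilon\to0^+$, the first flop of each phase
moves to large $X$, and the left side of (\ref{order}) tends to $1/C$.

For the A-like phase the restriction to the vicinity of $T_c$ can be
removed. We use weak-coupling theory without Fermi-liquid corrections and
work to second order in the full scattering rate
$\Gamma(\mathbf r)=\Gamma+\delta\Gamma$. For a fixed spin vector the
Eilenberger equation reads
\[
v\,\mathbf p\cdot\nabla\mathbf g=-2i\,\mathbf h\times\mathbf g,\qquad
\mathbf g^2=1,
\]
\[
\mathbf h=(\mathrm{Re}\,\Delta,\mathrm{Im}\,\Delta,\omega)
+\frac{\Gamma(\mathbf r)\langle\mathbf g\rangle}
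{\cos^2\delta_0+\langle\mathbf g\rangle^2\sin^2\delta_0},
\]
where $\delta_0$ is the s-wave phase shift \cite{HT}. The derivative of the
free energy with respect to $\Gamma(\mathbf r)$ follows from the energy of
a small impurity \cite{TKR}. It equals
\begin{equation}
\label{imp}
-\frac{2\pi TN(0)}{\sin^2\delta_0}\sum_\omega
\ln\left(\cos^2\delta_0+\langle\mathbf g\rangle^2\sin^2\delta_0\right).
\end{equation}
We use axes with $\mathbf p=(s\cos\phi,s\sin\phi,c)$,
$c=\mathbf p\cdot\mathbf l$, and $\mathbf q$ in the plane $\phi=0$. In the
pure liquid $\Delta=\Delta_0se^{i\phi}$ and
$\mathbf g=\mathbf g_0=\mathbf h/E$, with $E^2=\omega^2+|\Delta|^2$. To
first order the impurities only shift $\omega$ by
$\Gamma(\mathbf r)u_\omega$, where
\[
u_\omega=\frac{G}{\cos^2\delta_0+G^2\sin^2\delta_0},\qquad
G=\left\langle\frac\omega E\right\rangle
=\frac{\omega}{\Delta_0}\arctan\frac{\Delta_0}{\omega}.
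\]
Per unit $\delta\Gamma$, the perturbation is
$\delta\mathbf h=(\mathrm{Re}\,\delta\Delta,\mathrm{Im}\,\delta\Delta,
u_\omega)$, with
$\delta\Delta=\Delta_0(b_1se^{i\phi}+b_2se^{-i\phi}+b_3c)$. The $b_i$ are
real, by symmetry under $\phi\to-\phi$ combined with complex conjugation.
The linear response is
\[
\delta\mathbf g=\frac{4E\,\delta\mathbf h_\perp
+2\Omega\,\mathbf g_0\times\delta\mathbf h}{4E^2+\Omega^2},\qquad
\Omega=v\,\mathbf p\cdot\mathbf q,
\]
where $\delta\mathbf h_\perp$ is the part orthogonal to $\mathbf g_0$. The
term linear in $\Omega$ drops out of $\langle\delta g_3\rangle$ and of the
gap equation, by parity in $\mathbf p$. The variation of (\ref{imp}) is
$-4\pi TN(0)\sum_\omega u_\omega\langle\delta g_3\rangle$. Integrating it
over the amplitude of $\delta\Gamma$ gives the second-order energy
$N(0)\int WQ\,d^3q/(2\pi)^3$, with
$Q=-2\pi T\sum_\omega u_\omega\langle\delta g_3\rangle$. This $Q$ is the
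stationary value of the form
\[
\frac{\langle|\delta\Delta|^2\rangle}{\lambda_0}
-2\pi T\sum_\omega\left\langle
\frac{4E\,\delta\mathbf h_\perp^2}{4E^2+\Omega^2}\right\rangle,
\]
whose stationarity condition is the linearized gap equation. We separate
the value of the form at $\Omega=0$ and eliminate $\lambda_0$ by the bulk
gap equation. The variable $b_3$ is absent from that part, since it
describes a rotation. Up to a constant, the result at any temperature and
wave vector is
\begin{equation}
\label{Q}
Q=\min_{b_i}\left(\mu\left[(b_1+b_0)^2+\tfrac12b_2^2\right]
+2\pi T\sum_\omega\left\langle
\frac{\Omega^2\,\delta\mathbf h_\perp^2}{E(4E^2+\Omega^2)}
\right\rangle\right),
\end{equation}
where
\[
\mu=2\pi T\sum_\omega\left\langle\frac{|\Delta|^4}{E^3}\right\rangle,
\qquad
b_0=\frac{2\pi T}{\mu}\sum_\omega\omega u_\omega
\left\langle\frac{|\Delta|^2}{E^3}\right\rangle>0,
\]
\[
\frac{\delta\mathbf h_\perp^2}{\Delta_0^2}=\frac{\omega^2}{E^2}
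\left[\left(b_1-\frac{u_\omega}{\omega}\right)s+b_2s\cos2\phi
+b_3c\cos\phi\right]^2+(b_2s\sin2\phi+b_3c\sin\phi)^2 .
\]

Let $q\to0$ at fixed $T$. Then $b_1\to-b_0$ and $b_2\to0$. Minimization
over $b_3$ gives $Q\simeq v^2q^2J/4$, with
\begin{equation}
\label{J}
J(\vartheta)=J_\parallel\cos^2\vartheta+J_\perp\sin^2\vartheta
-\frac{B^2\sin^2\vartheta\cos^2\vartheta}
{K_b\cos^2\vartheta+K_s\sin^2\vartheta}.
\end{equation}
Here $J_\parallel=\langle c^2Y_2\rangle$,
$J_\perp=\frac12\langle s^2Y_2\rangle$, $B=\langle c^2Y_1\rangle$, and
\[
Y_m=2\pi T\sum_\omega\varepsilon_\omega^m\frac{\omega^2|\Delta|^2}{E^5},
\qquad \varepsilon_\omega=b_0+\frac{u_\omega}{\omega},
\]
\[
K_b=2\pi T\sum_\omega\left\langle
\frac{\Delta_0^2c^4(E^2+\omega^2)}{2E^5}\right\rangle,\quad
K_s=2\pi T\sum_\omega\left\langle
\frac{\Delta_0^2c^2s^2(E^2+3\omega^2)}{8E^5}\right\rangle .
\]
Near $T_c$ one has $E\simeq\omega$ and $\varepsilon_\omega\simeq b_0$, so
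$J\propto1+\sin^2\vartheta/(1+2\cos^2\vartheta)$. This reproduces
(\ref{FA}) at $X\to0$ and favors $\mathbf l\parallel\mathbf q$.

Now let $T\to0$, first with $\cos\delta_0\ne0$. Then $\varepsilon_\omega$
is bounded. So are the $Y_m$, because $Y_0\le2$ at all $T$. Hence $B$ is
bounded, whereas $K_b\to\infty$ because $\langle c^4/s^2\rangle$ diverges
at the nodes. The last term of (\ref{J}) is at most $B^2/K_b$ in modulus
and vanishes in the limit. Further,
\[
J_\parallel-J_\perp=\langle P_2(c)Y_2\rangle,\qquad
Y_2\to\int_0^\infty\frac{x^2\,\varepsilon^2_{\omega=x\Delta_0s}}
{(1+x^2)^{5/2}}\,dx .
\]
The function $G$ increases with $\omega$, and $G/\omega$ strictly
decreases. Thus $\varepsilon_\omega$ is positive and strictly decreasing,
and the limit of $Y_2$ strictly increases with $c^2$. By (\ref{P2}),
$J_\parallel-J_\perp$ has a positive limit.

In the unitary case $\cos\delta_0=0$, at small $\omega$ one has
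$\varepsilon_\omega\propto\omega^{-2}$ and
$\langle|\Delta|^2/E^5\rangle\propto\omega^{-1}$, while
$\langle|\Delta|^4/E^5\rangle$ is bounded. Then $J_\parallel$ grows as
$T^{-2}$, while $J_\perp=O(T^{-1})$ and $B=O(|\ln T|)$. The first term of
(\ref{J}) again prevails. \emph{For every phase shift, long density waves
favor $\mathbf l\parallel\mathbf q$ near $T_c$ and the transverse
orientation at low temperature.} In particular, the quadrupole part of $J$
changes sign. A weakly deformed aerogel that is sufficiently dilute and
smooth therefore produces a flop of the A-like phase below the GL region,
even when $W_2$ has one sign.

Let us compare these results with earlier work. The second-order tensor of
Ref.~\cite{S} corresponds to (\ref{main}) with $\varphi=1$ and with $k$
replaced by its clean long-wave limit. For waves with $q\xi\lesssim1$ it
greatly overestimates the effect in both phases, and for the longest waves
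it has the wrong sign in the B-like phase. Criterion (\ref{crit}) makes the
proposal of Ref.~\cite{N} quantitative and shows that a structural
crossover alone is not sufficient for a flop. The order of the orientations
found above is the one observed in stretched aerogel.

When the relevant wave vectors satisfy $q\xi_0\ll1$, we have
$w\propto W_2$. The length $\xi(T_x)$ is then fixed by the aerogel and by
$\rho$ or $\nu$. Apart from the variation of these ratios,
$1-T_x/T_c\propto\xi_0^2$, so $T_x/T_c$ rises with pressure. This is the
observed trend \cite{N}, which the pair-breaking model examined in
Ref.~\cite{Sc} does not give. Inequality (\ref{order}) differs from the
equality $T_A=T_B$ predicted there. The two can be distinguished in one
sample by stabilizing the A-like phase with a magnetic field.

The kernels found here are coefficients of a second-order expansion. They
involve no assumption about higher correlation functions, but they apply
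only while the modulation of the order parameter is small and
$|\tau^{A,B}_{zz}|\ll|\tau|$. This excludes a narrow interval next to
$T_c$. The dipole energy has been neglected, and the strain is assumed
sufficient to make the mean orientation uniform. In 98\% aerogel the
density fluctuations are not very small, so higher orders may change the
numbers, and no fit to the measured $T_x$ is claimed. The low-temperature
reversal is established only in the dilute long-wave limit.

\end{document}
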